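\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Complete state tomography of a hybrid optomechanical system from one single-photon spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study single-photon scattering by an optomechanical cavity whose mechanical resonator (MR) is coupled to a two-level system (TLS). The excitation and transmission spectra are obtained without expanding in either coupling, with counter-rotating terms and thermal damping included. For the undamped system we prove that the transmission spectrum of one fixed Lorentzian pulse determines the entire joint state of the TLS and the MR, except possibly at countably many values of their coupling and of the carrier frequency. The inversion formula is explicit and needs no qubit rotation, mechanical displacement, or phonon-number cutoff. For Jaynes-Cummings coupling and states of bounded excitation number, an explicit inequality on the device parameters suffices, finitely many spectral points are enough, and the reconstruction survives damping of any strength apart from isolated values. Without the TLS, by contrast, there are orthogonal mechanical states that scatter every single-photon pulse identically.
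\end{abstract}

\maketitle

\section{Introduction}

In an optomechanical system (OMS), radiation pressure imprints the motion of a mechanical resonator (MR) on the light leaving a cavity \cite{RMP}. When one photon displaces the MR appreciably, the response is nonlinear at the single-quantum level \cite{Rabl,Nunnenkamp}, and a scattered photon acquires phonon sidebands \cite{Liao2012,Ren}. Attaching a two-level system (TLS) to the MR makes the mechanical ladder anharmonic \cite{Ramos}. Yang, Jia, and Yuan \cite{Yang} calculated the single-photon spectra of this hybrid OMS. Their analytic solution is perturbative in the ratio of the TLS-MR coupling to the TLS frequency, and it omits counter-rotating terms and damping. They also proposed to reconstruct the state of the TLS from three spectra, two of them taken after qubit gates, in the dispersive regime and with the MR in its vacuum.

Other work has addressed the state of the oscillator. Liao and Nori \cite{LiaoNori} introduced the reconstruction of a mechanical density matrix from a single-photon spectrum of a standard OMS. They truncate the phonon space and invert a sampling matrix, whose full rank is assumed in general and checked in numerical examples. Phonon populations have also been fitted to the calculated emission spectrum of a TLS coupled to an MR \cite{Bertel}. One measurement setting can determine a qubit state if a field in a known state serves as an ancilla \cite{Mehmani}. For the \emph{joint} state of a qubit and an oscillator, recent experiments combine several qubit rotations with Wigner tomography of the oscillator \cite{Huang,Song}.

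These results leave open how much of the joint state one spectrum contains. Here we show that, generically, it contains all of it. The same pulse is scattered from each copy of the state, and only the frequency of the outgoing photon is recorded. The resulting distribution determines every element of the infinite TLS-MR density matrix through an explicit formula. We also prove, for the hybrid OMS and with damping, the full-rank property required by the method of Ref.~\cite{LiaoNori}, and we show that for a standard OMS its truncation cannot be removed. To our knowledge these statements are new. The tools are established ones: real-space and effective-Hamiltonian scattering theory \cite{Shen,Neumeier}, cascaded master equations \cite{Cascade}, and the separation of matrix elements by their Bohr frequencies \cite{Leonhardt}. Generic nonresonance of Rabi and Jaynes-Cummings spectra has been exploited before in control theory \cite{Boscain,Pinna}.

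Section~\ref{model} sets up the model and solves the stationary problem. Sections~\ref{excitation} and \ref{spectra} derive the excitation and transmission spectra. The tomography results are in Sec.~\ref{tomography}, and Sec.~\ref{conclusion} discusses their limits. Three appendices complete the proofs.

\section{\label{model}Hamiltonian and solutions}

\subsection{Hamiltonian of the hybrid OMS}

As in Ref.~\cite{Yang}, a cavity mode $c$ is side-coupled with strength $V$ to a unidirectional waveguide $a(x)$ with group velocity $v_g$, so that it decays at the rate $\kappa=V^2/v_g>0$. We set $\hbar=1$ and measure photon frequencies from the cavity resonance. Then
\begin{align}
H={}&-iv_g\int dx\,a^\dagger(x)\partial_x a(x)+V[a^\dagger(0)c+c^\dagger a(0)]\nonumber\\
&+H_0-g\,c^\dagger c\,(b+b^\dagger),
\end{align}
where the TLS-MR subsystem is described by
\begin{align}
H_0={}&\omega_b b^\dagger b+\frac{\omega_a}{2}\sigma_z+\lambda(b\sigma_++b^\dagger\sigma_-)\nonumber\\
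&+r\lambda(b^\dagger\sigma_++b\sigma_-).
\end{align}
All parameters are real and $\omega_b>0$. The choice $r=0$ is the Jaynes-Cummings coupling of Ref.~\cite{Yang}, and $r=1$ is the Rabi coupling. With one photon in the cavity, the subsystem evolves under
\begin{equation}
H_1=H_0-g(b+b^\dagger).
\end{equation}
Both $H_0$ and $H_1$ are self-adjoint on the domain of $b^\dagger b$ and have compact resolvent.

When damping is included, we model it by
\begin{equation}
\mathcal D=\gamma_b(n_b+1)\mathcal D[b]+\gamma_b n_b\mathcal D[b^\dagger]+\mathcal D_a .
\label{diss}
\end{equation}
Here $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$, $n_b\ge0$ is the thermal phonon number, and $\mathcal D_a$ is any Lindblad dissipator acting on the TLS alone.

\subsection{\label{levels}Energy levels of the TLS-MR subsystem}

Write the detuning as $\Delta_{ab}=\omega_a-\omega_b=2\mu\lambda$, and define $\hat N=b^\dagger b+\sigma_+\sigma_-$. Then
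\begin{equation}
H_0=\omega_b(\hat N-\tfrac12)+\lambda(J+rJ'),
\label{H0}
\end{equation}
with $J=\mu\sigma_z+b\sigma_++b^\dagger\sigma_-$ and $J'=b^\dagger\sigma_++b\sigma_-$. The operators $\hat N$ and $J$ commute. We label their joint eigenstates by a single index $n$, and call the eigenvalues $N_n$ and $y_n$. For $N_n\ge1$, $y_n=\pm\sqrt{\mu^2+N_n}$ and
\begin{equation}
\ket n=\nu_n\Big(\ket{N_n,\downarrow}+\frac{y_n+\mu}{\sqrt{N_n}}\ket{N_n-1,\uparrow}\Big),
\label{dressed}
\end{equation}
with a normalization $\nu_n>0$. The remaining state $\ket{0,\downarrow}$ has $y_n=-\mu$ and $\nu_n=1$.

Different states have different $y_n$, and all lie on the parabola $N_n=y_n^2-\mu^2$. For $n\neq m$ this gives
\begin{equation}
y_n+y_m=\frac{N_n-N_m}{y_n-y_m}.
\label{parabola}
\end{equation}
Hence the two differences $N_n-N_m$ and $y_n-y_m$ identify the ordered pair $(n,m)$.

For $r=0$ these states diagonalize $H_0$, with energies
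\begin{equation}
\epsilon_n=\omega_b(N_n-\tfrac12)+\lambda y_n .
\label{energies}
\end{equation}
For $r\ne0$ we vary $\lambda$ at fixed $\mu$ and $r$. Equation~\eqref{H0} is then a self-adjoint analytic family with a fixed domain and compact resolvent. Such a family has eigenvalues and a complete orthonormal set of eigenvectors that are analytic for all real $\lambda$ (Ref.~\cite{Kato}, Theorem VII.3.9). Since $J'$ changes $\hat N$ by two, degenerate perturbation theory shows that these eigenvectors reduce to the states above at $\lambda=0$, and that Eq.~\eqref{energies} gives the value and slope of each eigenvalue there. From now on $\ket n$ and $\epsilon_n$ denote these exact eigenstates and energies.

\subsection{Scattering eigenstates}

A one-photon eigenstate of energy $E$ consists of a waveguide amplitude $\varphi(x)$ and a cavity amplitude $e$, both vectors in the TLS-MR space. The eigenequation gives
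\begin{subequations}
\begin{align}
\varphi(0^+)-\varphi(0^-)&=-iVe/v_g,\\
(E-H_1)e&=V[\varphi(0^+)+\varphi(0^-)]/2 .
\end{align}
\end{subequations}
Eliminating $e$, we find $\varphi(0^+)=T(E)\varphi(0^-)$, where
\begin{subequations}
\label{T}
\begin{align}
T(z)&=1-i\kappa\,(z-H_1+i\kappa/2)^{-1},\\
T(z)^{-1}&=1+i\kappa\,(z-H_1-i\kappa/2)^{-1}.
\end{align}
\end{subequations}
We write $T_{mn}(z)=\bra mT(z)\ket n$. Inserting perturbative eigenstates of $H_1$ reproduces the transmission amplitudes of Ref.~\cite{Yang}. We keep the operator form, which is exact. Both operators are bounded when $\mathrm{Im}\,z\ne\pm\kappa/2$.

\section{\label{excitation}Cavity excitation}

At $t=0$ let the cavity be empty and the subsystem be in an arbitrary state $\rho$. The incident photon has the envelope
\begin{equation}
f(t)=\sqrt\Gamma\,\theta(t)e^{-i\zeta t},\qquad \zeta=\Delta_0-i\Gamma/2,
\label{pulse}
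\end{equation}
which is a Lorentzian of center $\Delta_0$ and width $\Gamma>0$. It can be generated by a source mode $A$ that initially holds one photon. After absorbing a phase into $c$, the output field is $L=\sqrt\Gamma A+\sqrt\kappa\,c$, and the total state obeys the cascaded master equation \cite{Cascade}
\begin{align}
\dot\varrho={}&-i(H_{\rm e}\varrho-\varrho H_{\rm e}^\dagger)+L\varrho L^\dagger+\mathcal D\varrho,\nonumber\\
H_{\rm e}={}&H_0-[g(b+b^\dagger)+i\kappa/2]c^\dagger c\nonumber\\
&+\zeta A^\dagger A-i\sqrt{\kappa\Gamma}\,c^\dagger A .
\label{master}
\end{align}

For $j,k\in\{0,1\}$ define
\begin{align}
\mathcal L_{jk}O&=-i(H_jO-OH_k)+\mathcal DO,\nonumber\\
\mathcal R_{jk}(z)&=(z-\mathcal L_{jk})^{-1}.
\end{align}
Each $e^{\mathcal L_{jk}t}$ is a block of a Lindblad evolution with Hamiltonian $H_0\oplus H_1$, so it does not increase the trace norm. Therefore $\|\mathcal R_{jk}(z)\|\le1/\mathrm{Re}\,z$ for $\mathrm{Re}\,z>0$.

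Let the labels $s$ and $c$ mean that the photon is in the source or in the cavity. The one-photon blocks of Eq.~\eqref{master} satisfy
\begin{align}
\dot\varrho_{ss}&=(\mathcal L_{00}-\Gamma)\varrho_{ss},\nonumber\\
\dot\varrho_{sc}&=(\mathcal L_{01}-i\zeta-\kappa/2)\varrho_{sc}-\sqrt{\kappa\Gamma}\,\varrho_{ss},\nonumber\\
\dot\varrho_{cc}&=(\mathcal L_{11}-\kappa)\varrho_{cc}-\sqrt{\kappa\Gamma}\,(\varrho_{sc}+\varrho_{sc}^\dagger).
\end{align}
Initially $\varrho_{ss}=\rho$ and the other blocks vanish. Integration over $t>0$ yields
\begin{subequations}
\label{integrated}
\begin{align}
\bar\rho&\equiv\Gamma\!\int\!\varrho_{ss}\,dt=\Gamma\mathcal R_{00}(\Gamma)\rho,\\
B&\equiv-\sqrt{\kappa\Gamma}\!\int\!\varrho_{sc}\,dt=\kappa\mathcal R_{01}(i\zeta+\kappa/2)\bar\rho,\\
C&\equiv\kappa\!\int\!\varrho_{cc}\,dt=\kappa\mathcal R_{11}(\kappa)(B+B^\dagger).
\end{align}
\end{subequations}
Since $e^{\mathcal L_{11}t}$ preserves the trace, the time-integrated cavity excitation is
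\begin{equation}
\int_0^\infty\langle c^\dagger c\rangle\,dt=\frac2\kappa\,\mathrm{Re}\,\Tr B .
\end{equation}
For $\mathcal D=0$ and $\rho=\ket n\bra n$, it equals
\begin{equation}
\sum_\alpha\frac{(\kappa+\Gamma)\,|\langle\alpha|n\rangle|^2}{(\Delta_0+\epsilon_n-E_\alpha)^2+(\kappa+\Gamma)^2/4},
\end{equation}
where $H_1\ket\alpha=E_\alpha\ket\alpha$. As $\Gamma\to0$ this is proportional to the excitation spectrum of Ref.~\cite{Yang}, with exact levels and overlaps in place of perturbative ones.

\section{\label{spectra}Single-photon transmission spectra}

The probability density for the outgoing photon to have detuning $\Delta$ is
\begin{align}
S(\Delta)&=\frac1\pi\mathrm{Re}\int_0^\infty G(\tau)e^{i\Delta\tau}d\tau,\nonumber\\
G(\tau)&=\int_0^\infty\langle L^\dagger(t)L(t+\tau)\rangle\,dt .
\end{align}
Conversely, $G(\tau)=\int S(\Delta)e^{-i\Delta\tau}d\Delta$. By the quantum regression theorem, $G$ is found by evolving $\int\varrho L^\dagger dt$ with Eq.~\eqref{master}. This operator has two blocks, connecting $s$ and $c$ to the photon vacuum. We multiply them by $\sqrt\Gamma$ and $\sqrt\kappa$, respectively, and call the results $Y_s$ and $Y_c$. Then $G=\Tr(Y_s+Y_c)$, with
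\begin{align}
\dot Y_s&=(\mathcal L_{00}-i\zeta)Y_s,\nonumber\\
\dot Y_c&=(\mathcal L_{10}-\kappa/2)Y_c-\kappa Y_s .
\label{regression}
\end{align}
The initial values are $Y_s(0)=Y\equiv\bar\rho-B$ and $Y_c(0)=C-B^\dagger$. A Laplace transform gives
\begin{equation}
S(\Delta)=\frac1\pi\mathrm{Re}\,\Tr\big[(1-\kappa\mathcal R_c)\mathcal R_sY+\mathcal R_c(C-B^\dagger)\big],
\label{S}
\end{equation}
where $\mathcal R_s=\mathcal R_{00}(i\zeta-i\Delta)$ and $\mathcal R_c=\mathcal R_{10}(\kappa/2-i\Delta)$. This holds for every $\rho$, $g$, $\lambda$, $r$, and $\mathcal D$. At $g=0$ the trace reduces to $1/(i\zeta-i\Delta)$, and the input Lorentzian is recovered.

In the rest of this section we take $\mathcal D=0$ and $\Gamma\ne\kappa$, and resolve the spectrum into lines. Put $z_n=\epsilon_n+\zeta$. Taking row $n$ of Eqs.~\eqref{integrated} and using Eq.~\eqref{T}, we obtain
\begin{align}
\bar\rho_{nl}&=\frac{\Gamma\rho_{nl}}{\Gamma+i(\epsilon_n-\epsilon_l)},\label{rhobar}\\
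\bra nY&=\bra n\bar\rho\;T(z_n)^{-1}.\label{row}
\end{align}
To decouple Eqs.~\eqref{regression}, introduce
\begin{equation}
M=\kappa\int_0^{\pm\infty}du\,e^{(i\zeta-\kappa/2)u}e^{-iH_1u}e^{iH_0u},
\end{equation}
where the sign is that of $\kappa-\Gamma$. Then $\|M\|\le2\kappa/|\kappa-\Gamma|$. Evaluating the integral on $\ket n$ gives $(1-M)\ket n=T(z_n)\ket n$, and hence
\begin{equation}
(\kappa/2+iH_1)M-iM(\zeta+H_0)=\kappa .
\end{equation}
It follows that $Z=Y_c+MY_s$ evolves with $\mathcal L_{10}-\kappa/2$ alone. (This is immediate for $Y=\ket n\bra m$, and extends to all trace-class $Y$ by linearity and continuity.) Therefore
\begin{align}
G(\tau)&=e^{-i\zeta\tau}F_R(\tau)+e^{-\kappa\tau/2}F_C(\tau),\label{split}\\
F_R(\tau)&=\Tr[(1-M)e^{-iH_0\tau}Ye^{iH_0\tau}],\nonumber\\
F_C(\tau)&=\Tr[e^{-iH_1\tau}Z(0)e^{iH_0\tau}].\nonumber
\end{align}
The second term describes cavity lines of width $\kappa$. The first describes Raman lines of width $\Gamma$. The transition $n\to m$ contributes $W_{nm}e^{-i(\epsilon_n-\epsilon_m)\tau}$ to $F_R$, and thus the line shape
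\begin{equation}
\frac1\pi\mathrm{Re}\,\frac{W_{nm}}{\Gamma/2-i(\Delta-\Delta_0-\epsilon_n+\epsilon_m)}
\end{equation}
to the spectrum, where
\begin{equation}
W_{nm}=T_{mn}(z_n)\,Y_{nm}.
\label{W}
\end{equation}
The real part of $W_{nm}$ is the area of the line, and the imaginary part is its asymmetry. By Eq.~\eqref{row}, the lines starting from level $n$ depend only on row $n$ of the density matrix.

The spectrum determines these amplitudes even when the line profiles overlap. Truncations of $Y$ and $Z(0)$ in the eigenbases of $H_0$ and $H_1$ converge in trace norm. Thus $F_R$ and $F_C$ are uniform limits of trigonometric polynomials, i.e., almost periodic functions. Suppose that no other pair with nonzero amplitude has exactly the frequency $\epsilon_n-\epsilon_m$. For $\Gamma<\kappa$, Eq.~\eqref{split} then gives
\begin{equation}
W_{nm}=\lim_{\tau_0\to\infty}\frac1{\tau_0}\int_0^{\tau_0}e^{i(\zeta+\epsilon_n-\epsilon_m)\tau}G(\tau)\,d\tau .
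\label{extract}
\end{equation}
For $\Gamma>\kappa$, the analogous averages of $e^{\kappa\tau/2}G(\tau)$ give all Fourier coefficients of $F_C$. These determine $F_C$, by the uniqueness theorem for almost periodic functions. Equation~\eqref{extract} applies after $e^{-\kappa\tau/2}F_C$ is subtracted from $G$.

\section{\label{tomography}Quantum state tomography from one output spectrum}

\subsection{Arbitrary joint states}

We keep $\mathcal D=0$ and $\Gamma\neq\kappa$, and take the system parameters as known. Define $q_{nl}=T_{nl}(z_n)/T_{nn}(z_n)$. The inversion uses three conditions, none of which involves $\rho$:
\begin{itemize}
\item[(a)] If $n\ne m$ and $\epsilon_n-\epsilon_m=\epsilon_{n'}-\epsilon_{m'}$, then $(n,m)=(n',m')$.
\item[(b)] $T_{mn}(z_n)\ne0$ for all $m$ and $n$.
\item[(c)] For each $n$ there is a $k$ with $\mathrm{Im}(q_{nk}q_{kn})\ne0$.
\end{itemize}

By (a) and Eq.~\eqref{extract}, the spectrum gives $W_{nm}$ for all $m\ne n$. By (b) and Eq.~\eqref{W}, it then gives every off-diagonal $Y_{nm}$. Multiplying Eq.~\eqref{row} by $T(z_n)$, we find
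\begin{align}
\bar\rho_{nl}&=a_{nl}+Y_{nn}T_{nl}(z_n),\label{rowinv}\\
a_{nl}&=\sum_{m\ne n}\frac{W_{nm}}{T_{mn}(z_n)}\,T_{ml}(z_n).\nonumber
\end{align}
The sum converges absolutely by the Cauchy-Schwarz inequality.

The numbers $Y_{nn}$ cannot be read off, because all elastic processes share one line. A similar degeneracy makes the record of one observable under a fixed unitary incomplete \cite{Merkel}. Here the Hermiticity of $\bar\rho$ supplies the missing information. Let $p_n=\rho_{nn}=\bar\rho_{nn}$. Setting $l=n$ in Eq.~\eqref{rowinv} eliminates $Y_{nn}$ in favor of $p_n$:
\begin{equation}
\bar\rho_{nl}=h_{nl}+p_nq_{nl},\qquad h_{nl}=a_{nl}-a_{nn}q_{nl}.
\end{equation}
All $h_{nl}$ are known from the spectrum. The relation $\bar\rho_{nk}=\bar\rho_{kn}^*$ now reads
\begin{equation}
h_{nk}+p_nq_{nk}=h_{kn}^*+p_kq_{kn}^* .
\end{equation}
Multiply it by $q_{kn}$ and take the imaginary part. The term $p_k|q_{kn}|^2$ is real and drops out. With $k$ chosen as in (c), and with Eq.~\eqref{rhobar}, we arrive at
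\begin{subequations}
\label{inversion}
\begin{align}
p_n&=\frac{\mathrm{Im}[(h_{kn}^*-h_{nk})\,q_{kn}]}{\mathrm{Im}(q_{nk}q_{kn})},\\
\rho_{nl}&=\Big[1+\frac{i(\epsilon_n-\epsilon_l)}{\Gamma}\Big](h_{nl}+p_nq_{nl}).
\end{align}
\end{subequations}
Appendix~\ref{generic} proves that (a)--(c) hold outside countable sets of parameters. This establishes our main result.

\emph{Result 1. Let $\mathcal D=0$. Fix any $\omega_b$, $\mu$, $r$, any $g\ne0$, and any $\Gamma\ne\kappa$, and set $\omega_a=\omega_b+2\mu\lambda$. For every $\lambda$ outside a countable set, and then for every $\Delta_0$ outside a countable set, the spectrum $S(\Delta)$ determines $\rho$ among all density operators of the TLS-MR subsystem. The state is given by Eqs.~\eqref{inversion}.}

The state may be mixed, entangled, and of unbounded phonon number. Neither resolved sidebands nor a dispersive or weak TLS-MR coupling is required. The result also holds if $S$ is convolved with a known Gaussian or Lorentzian instrument function, since this multiplies $G(\tau)$ by a known nonvanishing factor.

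\subsection{Finitely many spectral points and damping}

Conditions that exclude a countable set cannot be checked with finite precision. For low-lying states they can be replaced by an inequality.

\emph{Result 2. Let $r=0$, $g\neq0$, $\lambda\ne0$, and $\Gamma\ne\kappa$. Consider initial states supported on $\hat N\le N$, a space of dimension $d=2N+1$, and suppose that}
\begin{equation}
5\sqrt{\Delta_{ab}^2/4+(N+1)\lambda^2}\le\omega_b .
\label{ineq}
\end{equation}
\emph{For all but finitely many $\Delta_0$, there are $d^2$ detunings at which the values of the undamped spectrum determine $\rho$ by linear inversion. If the dissipator is $\eta\mathcal D$, with $\mathcal D$ as in Eq.~\eqref{diss}, the same detunings suffice for all small $\eta\geq0$, and for all but finitely many $\eta$ in any bounded interval.}

Only the initial state is restricted here. The dynamics is not truncated.

To prove this, we show in Appendix~\ref{finite} that $\rho\mapsto S$ is injective on the $d^2$-dimensional real space of Hermitian matrices when $\eta=0$. The functionals $\rho\mapsto S(\Delta)$ therefore span the dual space, and $d^2$ of them form a basis. Let $\mathbf K(\eta)$ be their matrix, calculated from Eq.~\eqref{S}. Appendix~\ref{damping} shows that $\det\mathbf K(\eta)$ is continuous at $\eta=0$ and real analytic for $\eta>0$. It is nonzero at $\eta=0$, so its zeros have no accumulation point in $[0,\infty)$. This proves the result.

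Both parameter sets of Ref.~\cite{Yang} are covered. For $\Delta_{ab}=0$ and $\lambda=0.05\omega_b$, Eq.~\eqref{ineq} allows $N\le15$. For $\Delta_{ab}=0.1\omega_b$ and $\lambda=0.01\omega_b$, it allows $N\le374$. The task considered there, an unknown TLS state with the MR in its vacuum, is contained in $N=1$. It can thus be done with one spectrum and no gates, also on resonance.

The statistical error has the usual scaling. Since $S$ is continuous, the sample points can be replaced by narrow disjoint bins without losing invertibility. Let $\mathbf K_{\rm bin}$ map $\rho$, in a Hilbert-Schmidt orthonormal basis, to the bin probabilities. After $\mathcal N$ independent detections, the variances of the observed bin fractions sum to at most $1/\mathcal N$. Linear inversion therefore gives an unbiased estimate $\tilde\rho$ with
\begin{equation}
\mathbb E\,\Tr[(\tilde\rho-\rho)^2]\le\|\mathbf K_{\rm bin}^{-1}\|^2/\mathcal N .
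\label{stat}
\end{equation}

\subsection{Comparison with a standard OMS}

Result 1 fails if the TLS is removed, however the photon is prepared and detected.

\emph{Result 3. Let $\lambda=0$ and $\mathcal D=0$. For every $g$ there are two mechanical states with orthogonal supports that produce the same outgoing photon state for every incident single-photon pulse.}

For a general envelope $f$ and an initial vector $\psi$, the cavity amplitude obeys $\dot e=-(iH_1+\kappa/2)e-\sqrt\kappa f e^{-iH_0t}\psi$, and the outgoing amplitude is $fe^{-iH_0t}\psi+\sqrt\kappa\,e$. The photon's density matrix in the time domain is therefore $\Tr[\Lambda(t)\rho\Lambda^\dagger(t')]$, with
\begin{align}
\Lambda(t)&=f(t)-\kappa\int_0^\infty du\,e^{-\kappa u/2}f(t-u)\,U(t,u),\nonumber\\
U(t,u)&=e^{iH_0t}e^{-iH_1u}e^{-iH_0(t-u)}.
\end{align}
Let $D(\xi)=e^{\xi b^\dagger-\xi^*b}$ and $\beta=g/\omega_b$. At $\lambda=0$ we have $H_1=D(\beta)H_0D(-\beta)-g\beta$, so that
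\begin{equation}
U(t,u)=e^{ig\beta u}D(\beta e^{i\omega_bt})\,D(-\beta e^{i\omega_b(t-u)}).
\end{equation}
Up to a phase, this is a displacement by at most $2|\beta|$. The photon state thus depends only on the values $\Tr[\rho D(\xi)]$ with $|\xi|\le4|\beta|$. A related restriction, for the mean cavity field, was noted in Ref.~\cite{Moore}.

We now use a standard phase-space construction (cf.\ Ref.~\cite{Kiukas}). Take a nonzero, real, even, smooth function $\chi$ with compact support in $|\xi|>4|\beta|$, and set $O=\pi^{-1}\int\chi(\xi)D(-\xi)\,d^2\xi$. This operator is Hermitian. Its position-space kernel is a Schwartz function, so it is trace class, and $\Tr[OD(\xi)]=\chi(\xi)$. In particular $\Tr\,O=0$, so its positive and negative parts $O_\pm$ have equal nonzero traces. The states $O_\pm/\Tr\,O_\pm$ have orthogonal supports, and their characteristic functions agree on $|\xi|\le4|\beta|$. This proves Result 3.

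\section{\label{conclusion}Conclusions and discussions}

We have solved single-photon scattering by the hybrid OMS without a perturbative expansion, and shown that one transmission spectrum generically determines the whole TLS-MR state. The TLS gives each ordered pair of distinct levels its own Raman line. The areas and asymmetries of these lines fix each row of the density matrix up to one number, and Hermiticity fixes that number. Without the TLS, a single photon probes only a bounded part of the mechanical characteristic function.

Uniqueness does not guarantee efficiency. We have not bounded the growth of the constant in Eq.~\eqref{stat} with $N$, and it diverges as $g\to0$. By Eq.~\eqref{rhobar}, a narrow pulse suppresses a coherence by a factor of about $\Gamma/|\epsilon_n-\epsilon_l|$, whereas a broad pulse makes the lines overlap. The leading edge of the pulse is the phase reference, so it must be synchronized with the state preparation. Finally, with damping we have proved completeness only for bounded initial excitation number and for the local Markovian model \eqref{diss}. Equation~\eqref{S} provides the basis for optimizing $\Gamma$, $\Delta_0$, and the bins for a given device.

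\appendix

\section{\label{generic}Verification of conditions (a)--(c)}

For (a), take $n\ne m$ and $(n',m')\ne(n,m)$. The function $\epsilon_n-\epsilon_m-\epsilon_{n'}+\epsilon_{m'}$ is analytic in $\lambda$. By Eqs.~\eqref{parabola} and \eqref{energies}, its value and slope at $\lambda=0$ cannot both vanish, so its zeros are isolated. There are countably many such functions. Hence (a) fails for at most countably many $\lambda$.

For (b) and (c), assume first that $r=0$ or $\lambda=0$. Then $H_0$ is diagonal in the basis \eqref{dressed}, and $H_1$ is real and symmetric. Put $w_n=\Delta_0+\epsilon_n+i(\kappa-\Gamma)/2$. Since $\ket n$ contains finitely many phonons, the identity
\begin{equation}
\frac1{w_n-H_1}=\sum_{j=0}^{K-1}\frac{H_1^j}{w_n^{j+1}}+\frac1{w_n-H_1}\frac{H_1^K}{w_n^K}
\end{equation}
holds on $\ket n$ for every $K$. The resolvent has norm at most $2/|\kappa-\Gamma|$. As $\Delta_0\to\pm\infty$ we thus have the asymptotic series
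\begin{equation}
T_{mn}(z_n)=T_{nm}(z_n)\sim\delta_{mn}-i\kappa\sum_{j\ge0}\frac{(H_1^j)_{mn}}{w_n^{j+1}} .
\label{asym}
\end{equation}
In particular $T_{nn}(z_n)\to1$. For $m\ne n$ we exhibit a nonzero coefficient.

If $N_m-N_n=j\ge1$, only $(-gb^\dagger)^j$ contributes to $(H_1^j)_{mn}$. Equation~\eqref{dressed} and $N_m=(y_m-\mu)(y_m+\mu)$ give
\begin{align}
\bra mb^{\dagger j}\ket n&=\nu_m\nu_n\sqrt{\frac{N_m!}{N_n!}}\Big[1+\frac{(y_m+\mu)(y_n+\mu)}{N_m}\Big]\nonumber\\
&=\nu_m\nu_n\sqrt{\frac{N_m!}{N_n!}}\;\frac{y_m+y_n}{y_m-\mu}.
\end{align}
This also holds for $N_n=0$, and it is nonzero because $|y_m|>|y_n|$. The case $N_m<N_n$ follows by symmetry. If $N_m=N_n$ and $m\ne n$, then $b^\dagger b=\hat N-1+\ket\downarrow\bra\downarrow$ gives
\begin{equation}
(H_1^2)_{mn}=g^2\bra m(2b^\dagger b+1)\ket n=2g^2\nu_m\nu_n\ne0 .
\end{equation}
Each $T_{mn}(z_n)$ is therefore nonzero for large $|\Delta_0|$. It is analytic on the real $\Delta_0$ axis, so it has finitely many real zeros.

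For (c), choose $k$ with $N_k=N_n+1$. Then $v=(H_1)_{nk}$ is real and nonzero, and $(H_1^2)_{nk}=(\epsilon_n+\epsilon_k)v$. Equation~\eqref{asym} gives
\begin{align}
T_{nk}(z_n)&=-\frac{i\kappa v}{w_n^2}\Big[1+\frac{\epsilon_n+\epsilon_k}{w_n}+O(\Delta_0^{-2})\Big],\nonumber\\
T_{nn}(z_n)&=1-i\kappa/w_n+O(\Delta_0^{-2}).
\end{align}
Their ratio is
\begin{equation}
q_{nk}=-\frac{i\kappa v}{\Delta_0^2}\Big[1+\frac{\epsilon_k-\epsilon_n+i\Gamma}{\Delta_0}+O(\Delta_0^{-2})\Big].
\end{equation}
The same formula holds with $n$ and $k$ exchanged, so
\begin{equation}
\mathrm{Im}(q_{nk}q_{kn})=-2\Gamma\kappa^2v^2\Delta_0^{-5}+O(\Delta_0^{-6}).
\end{equation}
Clearing denominators, we see that the real-analytic function
\begin{equation}
I_n=\mathrm{Im}[T_{nk}(z_n)T_{kn}(z_k)T_{nn}(z_n)^*T_{kk}(z_k)^*]
\end{equation}
has finitely many zeros in $\Delta_0$. Conditions (b) and (c) hold wherever all $T_{mn}(z_n)$ and $I_n$ are nonzero, hence outside a countable set of $\Delta_0$.

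Now let $r$ and $\lambda$ be arbitrary. The eigenvectors, the energies, and the resolvent of $H_1$ at nonreal points are analytic in $\lambda$. Thus $T_{mn}(z_n)$ and $I_n$ are real analytic in $\lambda$ and in $\Delta_0$. Choose a carrier $\Delta_0'$ at which none of them vanishes for $\lambda=0$. For all $\lambda$ outside a countable set, none of them vanishes at $\Delta_0'$. For such $\lambda$, each has only isolated zeros in $\Delta_0$, and the union of these zeros is countable. This completes the proof of Result 1.

\section{\label{finite}Injectivity for bounded excitation number}

We use the assumptions of Result 2 with $\eta=0$. By Eqs.~\eqref{rhobar} and \eqref{row}, $W_{n'm'}=0$ unless $N_{n'}\le N$. Call a pair $(n,m)$ \emph{low} if $n\ne m$, $N_n\le N$, and $N_m\le N+1$.

We first show that a low pair shares its frequency with no other pair $(n',m')$ having $N_{n'}\le N$. Suppose that the frequencies coincide, and let $j=|N_{m'}-N_{n'}-N_m+N_n|$. If $j=0$, Eqs.~\eqref{energies} and \eqref{parabola} show that the pairs are equal. If $j\ge1$, then $N_{m'}\le2N+1+j\le2j(N+1)$. Let $\Omega$ be the square root in Eq.~\eqref{ineq}. Then $|\lambda y_{m'}|\le\sqrt{2j}\,\Omega$, while $|\lambda y|\le\Omega$ for the other three levels. Equation~\eqref{energies} would require
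\begin{equation}
j\omega_b\le(3+\sqrt{2j})\,\Omega<5j\Omega,
\end{equation}
which contradicts Eq.~\eqref{ineq}.

There are finitely many low pairs. By Appendix~\ref{generic}, all of them have $T_{mn}(z_n)\ne0$ once finitely many $\Delta_0$ are excluded. Let $\rho$ be a Hermitian matrix supported on $\hat N\le N$ whose spectrum $S(\Delta)$ vanishes identically. Equations~\eqref{W} and \eqref{extract} give $Y_{nm}=0$ for all low pairs.

Fix $n$ with $N_n\le N$ and put
\begin{equation}
\bra\phi=\bra n\bar\rho\,(z_n-H_1-i\kappa/2)^{-1}.
\end{equation}
For $N_m>N$, Eq.~\eqref{row} gives $Y_{nm}=i\kappa\langle\phi|m\rangle$. Thus $\phi$ has no component with $\hat N=N+1$. Let $Q$ project onto $\hat N\ge N+2$. Since $\bar\rho Q=0$ and $H_1$ changes $\hat N$ by at most one,
\begin{equation}
\bra\phi Q\,(z_n-H_1-i\kappa/2)\,Q\ket\phi=0 .
\end{equation}
The imaginary part is $-(\Gamma+\kappa)\|Q\phi\|^2/2$, so $Q\phi=0$. Hence $Y_{nm}=0$ for all $m\ne n$, and Eq.~\eqref{row} gives $\bar\rho_{nl}=Y_{nn}T_{nl}(z_n)$ for all $l$. For $N_l=N+1$ the left side vanishes, while $T_{nl}(z_n)=T_{ln}(z_n)\ne0$. Therefore $Y_{nn}=0$. Every row of $\bar\rho$ vanishes, and $\rho=0$ by Eq.~\eqref{rhobar}.

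\section{\label{damping}Dependence of the spectrum on damping}

Let $\mathcal L^\eta$ be any of the generators $\mathcal L_{jk}$ with dissipator $\eta\mathcal D$, and let $\mathcal R^\eta=(z-\mathcal L^\eta)^{-1}$ with $\mathrm{Re}\,z>0$. We call an operator \emph{finite} if it has finitely many nonzero elements in the Fock basis.

\emph{Continuity at $\eta=0$.} For finite $O$,
\begin{equation}
(\mathcal R^\eta-\mathcal R^0)(z-\mathcal L^0)O=\eta\,\mathcal R^\eta\mathcal DO\to0,
\end{equation}
because $\|\mathcal R^\eta\|\le1/\mathrm{Re}\,z$. The operators $(z-\mathcal L^0)O$ are dense in the trace class. Indeed, outer products of eigenvectors of $H_j$ and $H_k$ span a dense set, are eigenvectors of $\mathcal L^0$ with imaginary eigenvalues, and are limits of their Fock truncations in the graph norm. The uniform bound then gives $\mathcal R^\eta\to\mathcal R^0$ strongly. By Eqs.~\eqref{integrated} and \eqref{S}, $S(\Delta)$ is continuous at $\eta=0$.

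\emph{Analyticity for $\eta>0$.} If $\gamma_b=0$, then $\mathcal D$ is bounded and a Neumann series proves the claim. Otherwise choose $p$ with $n_b/(n_b+1)<p<1$, and consider operators
\begin{equation}
O=p^{b^\dagger b/2}\,X\,p^{b^\dagger b/2}
\label{weight}
\end{equation}
with $X$ Hilbert-Schmidt. The map $X\mapsto O$ is injective and continuous into the trace class. Define $b_LX=bX$ and $b_RX=Xb^\dagger$, with number operators $n_L$ and $n_R$. In terms of $X$, the generator is $P+P_1+P_2$, where
\begin{align}
P&=-i\omega_b(n_L-n_R)-\eta\gamma_b(n_b+\tfrac12)(n_L+n_R),\nonumber\\
P_1&=\eta\gamma_b\big[(n_b+1)p\,b_Lb_R+n_bp^{-1}b_L^\dagger b_R^\dagger\big].
\end{align}
The remainder $P_2$ consists of bounded terms and terms linear in the ladder operators, so its relative bound with respect to $P$ is zero. The norms of $b_Lb_RX$ and $b_L^\dagger b_R^\dagger X$ are both at most $\frac12\|(n_L+n_R+2)X\|$. The relative bound of $P_1$ is therefore at most
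\begin{equation}
\frac{(n_b+1)p+n_b/p}{2n_b+1}<1 .
\end{equation}

The operator $P$ is diagonal, with nonpositive real part and compact resolvent. A Neumann series at large positive $z$ shows that $P+P_1+P_2$ is closed on the domain of $n_L+n_R$ and has compact resolvent. Its spectrum thus consists of eigenvalues. Finite operators form a core for it, and $\mathcal L^\eta$ is closed, so Eq.~\eqref{weight} maps its domain into that of $\mathcal L^\eta$, where the two generators agree. Since $\mathcal L^\eta$ generates contractions, no eigenvalue has positive real part.

For $\mathrm{Re}\,z>0$, the operator $z-P-P_1-P_2$ is consequently a bounded invertible map from the domain of $n_L+n_R$, with its graph norm, onto the Hilbert-Schmidt space. It is affine in $\eta$, so its inverse is analytic at each $\eta>0$, and this inverse represents $\mathcal R^\eta$. The class \eqref{weight} contains $\rho$ and is closed under adjoints, and the trace is continuous on it. Equations~\eqref{integrated} and \eqref{S} now show that $S(\Delta)$ is real analytic for $\eta>0$.

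\end{document}
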